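\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,left=3.4cm,right=3.4cm,top=3.6cm,bottom=3.6cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\cP}{\mathcal{P}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}

\title{$C^\ast$-simplicity and the size of amenable subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finitely generated group of finite Assouad--Nagata dimension which has trivial amenable radical and is not inner amenable is $C^\ast$-simple. The same statement with asymptotic dimension is false. The proof shows that, in the absence of $C^\ast$-simplicity, the stabilizers for the action on the Furstenberg boundary only have superexponentially large F{\o}lner sets. We obtain stronger bounds for groups with enough finite quotients.
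\end{abstract}

\maketitle

\section{Introduction}

A countable group $G$ is $C^\ast$-simple if the norm closure of $\mathbf{C}[G]$ in the regular representation is a simple $C^\ast$-algebra. A necessary condition is that the amenable radical of $G$, its largest amenable normal subgroup, be trivial. Le Boudec showed that this condition is not sufficient \cite{LB}. His examples act on trees, and some of them are finitely generated and have asymptotic dimension one.

\medskip

The condition is nevertheless sufficient in several large classes of groups. These include acylindrically hyperbolic groups \cite{DGO}, linear groups \cite{Poz,BKKO}, and groups with countably many amenable subgroups \cite{BKKO}. Francoeur and Le Boudec gave a criterion based on residual properties and laws \cite{FLB}. Very recently Barnett, Gondek and Kalantar settled the case of groups with rapid decay \cite{BGK}, answering a question from \cite{AGKP}. One would like to know what separates these groups from the examples of \cite{LB}. The purpose of this paper is to give a partial answer in terms of large-scale geometry.

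\medskip

By \cite{KK,BKKO}, the problem is to decide whether $G$ acts freely on its Furstenberg boundary. The stabilizers of this action are amenable, and if the action is not free they contain many conjugates of a fixed non-trivial element; see also \cite{Ken,LBMB}. Under rapid decay, amenable subgroups have polynomial growth for the ambient word metric \cite{Jol}, and counting conjugates leads to a contradiction. The works \cite{AGKP,BGK}, which are the closest to ours, exploit growth in this way. Counting cannot be enough for groups which, like $\mathrm{SL}_3(\mathbf{Z})$, have amenable subgroups of exponential growth.

\medskip

We measure instead the size of F{\o}lner sets. Strong proximality provides random conjugates that move any given point of the boundary with small probability. Such an element is determined by the images of finitely many points, but it only uses a small part of the information that these points can carry. A F{\o}lner set, on the other hand, has to use a definite part of it.

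The existence of these random conjugates is the boundary form of Powers averaging \cite{Haa,Ken}. Our lower bound for F{\o}lner sets is an entropy version of the argument used by Erschler for wreath products \cite{Ers}. In the last section we shrink supports by taking commutators, a device from the theory of finite permutation groups; see for instance \cite{BBS}.

\medskip

Our results fall short of a description of all counterexamples. Each of the criteria below combines a geometric assumption with an assumption on conjugacy classes or on finite quotients, and we have not been able to remove the latter. We also leave open whether a residually finite group with trivial amenable radical is always $C^\ast$-simple.

\section{Results}

In all that follows $G$ is a finitely generated group, and $S$ is a finite symmetric generating set containing $1$. We write $|g|$ for the word length, $B(r)$ for the ball of radius $r$ around $1$, and $d(g,h)=|g^{-1}h|$. Logarithms are in base $2$.

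Let $A$ be a subset of $G$, let $r\geq 0$ and let $0<c<1$. We define $\Phi_A(r,c)$ as the least $N \in \mathbf{N}\cup\{\infty\}$ with the following property: every finite subset $F\subset A$ has a random partition into pieces of cardinality at most $N$, such that any two elements of $F$ at distance at most $r$ lie in the same piece with probability at least $c$. This quantity is non-decreasing in $A$ and in $r$. When $A$ is an amenable subgroup, it is at most the cardinality of a F{\o}lner set for $A\cap B(r)$ (Lemma \ref{lem-folner}).

Our general result bounds $\Phi_A$ from below. We put
\[
K(c)=\frac4c\log\frac{4}{c^2},\qquad
\eta(t)=t-t\log t-(1-t)\log(1-t),
\]
and note that $\eta(t)\to0$ as $t\to0$.

\begin{thmintro}\label{thm-general}
Let $G$ act faithfully on a set $X$, and let $x\in X$ be a point whose stabilizer $A$ is amenable. Let $0<c<1$ and $0<\delta\leq 1/4$. Suppose that $q$ is a random element of $B(r)$ with $\Pb(qy\neq y)\leq\delta$ for every $y\in X$.
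\begin{enumerate}[label=(\alph*)]
\item If $q$ takes no value with probability greater than $2^{-s}$, then
\[
K(c)\log\Phi_A(2r,c)\geq \frac{s-1}{\eta(2\delta)}.
\]
\item If $q\neq1$ almost surely, then $K(c)\log\Phi_A(r,c)\geq 1/(2\delta)$.
\end{enumerate}
\end{thmintro}

\subsection*{Non-amenable conjugacy classes}

We say that a conjugacy class is \emph{amenable} if it carries a mean invariant under conjugation. Recall that $G$ is inner amenable if $G\setminus\{1\}$ carries such a mean. So if $G$ is not inner amenable, its only amenable conjugacy class is $\{1\}$.

\begin{thmintro}\label{thm-superexp}
Assume that $G$ has trivial amenable radical, and that $\{1\}$ is its only amenable conjugacy class. If $G$ is not $C^\ast$-simple, then it has an amenable subgroup $A$ such that, for every $0<c<1$,
\[
\lim_{r\to\infty}\frac{\log\Phi_A(r,c)}{r}=\infty .
\]
\end{thmintro}

A metric space has asymptotic dimension at most $n$ with control function $D$ if, for every $r\geq1$, it is covered by $n+1$ families of sets of diameter at most $D(r)$, and distinct members of a family are at distance greater than $r$. It has finite (asymptotic) \emph{Assouad--Nagata dimension} if this holds for some $n$ with $D$ linear. We call a map from $G$ to a metric space \emph{regular} if it is Lipschitz and its fibres have bounded cardinality. Coarse embeddings into graphs are regular.

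\begin{thmintro}\label{thm-AN}
Assume that $G$ admits a regular map to a connected graph of bounded degree and finite Assouad--Nagata dimension, and that $\{1\}$ is the only amenable conjugacy class of $G$. Then $G$ is $C^\ast$-simple if and only if its amenable radical is trivial.
\end{thmintro}

Here no action of $G$ on the graph is required. One may take a hyperbolic graph of bounded degree, or a net in a symmetric space of non-compact type or in a Euclidean building of bounded geometry \cite{LS}. One may also take the Cayley graph of a mapping class group \cite{Hume}, or a finite product of such graphs.

The assumption on conjugacy classes is automatic for a Kazhdan group with trivial amenable radical. Indeed an amenable class is then finite, and the union of the finite classes is an amenable normal subgroup. Hence \emph{a Kazhdan group that coarsely embeds in one of the above spaces is $C^\ast$-simple as soon as its amenable radical is trivial}.

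Assouad--Nagata dimension cannot be replaced by asymptotic dimension in Theorem \ref{thm-AN}. We check in Proposition \ref{prop-GFF} that the groups of asymptotic dimension one from \cite{LB} are not inner amenable.

\subsection*{Finite quotients}

Our second application of Theorem \ref{thm-general} makes no assumption on conjugacy classes, and gives much larger bounds. An infinite group is just-infinite if all its proper quotients are finite.

\begin{thmintro}\label{thm-quotients}
Assume that $G$ has trivial amenable radical and is not $C^\ast$-simple. Then $G$ has an amenable subgroup $A$ such that the following hold for every $0<c<1$.
\begin{enumerate}[label=(\alph*)]
\item Suppose that every non-trivial normal subgroup of $G$ has non-nilpotent image in some finite quotient of $G$, or that $G$ is residually finite and just-infinite. Then $\log\Phi_A(r,c)/r^k\to\infty$ for every $k$.
\item Suppose that every non-trivial normal subgroup of $G$ has non-solvable image in some finite quotient of $G$. Then there is $\alpha>0$ such that $\log\Phi_A(r,c)\geq 2^{\alpha\sqrt r}$ for all large $r$.
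\end{enumerate}
\end{thmintro}

Together with Lemma \ref{lem-dimension}, this shows that a group as in (a) with trivial amenable radical is $C^\ast$-simple whenever it has finite asymptotic dimension with polynomial control. Part (b) applies for example when the non-abelian finite simple quotients of $G$ separate its elements.

\section{General result}\label{sec-general}

We denote by $H(Y)$ the Shannon entropy of a random variable $Y$ with finitely many values, and by $H(Y\mid Z)$ the conditional entropy.

\subsection{Partitions and chains of stabilizers}

The first lemma is not needed in the proofs, but it explains the meaning of $\Phi_A$.

\begin{lem}\label{lem-folner}
Let $A\leq G$ be a subgroup, and let $T\subset A$ be a non-empty finite set such that $|gT\cap T|\geq c\,|gT\cup T|$ for all $g\in A\cap B(r)$. Then $\Phi_A(r,c)\leq|T|$.
\end{lem}

\begin{proof}
Given a finite subset $F\subset A$, order $FT$ uniformly at random and send each $a\in F$ to the first element of $aT$. The fibres of this map have at most $|T|$ elements. Two elements $a,b$ have the same image with probability $|aT\cap bT|/|aT\cup bT|$, which is at least $c$ when $d(a,b)\leq r$.
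\end{proof}

Let $G$ act on a set $X$. Given a finite subset $D\subset G$ containing $1$ and points $x_1,\ldots,x_m\in X$, we put
\begin{equation}\label{eq-ni}
D_i=\{g\in D : gx_j=x_j \text{ for all } j<i\},\qquad n_i=|D_i\,x_i|.
\end{equation}

\begin{prop}\label{prop-chain}
Let $A\leq G$ be an amenable subgroup, and assume that $D\subset A\cap B(r)$. Then
\[
\sum_{i=1}^m\log n_i\leq K(c)\log\Phi_A(r,c).
\]
\end{prop}

\begin{proof}
By amenability there is a non-empty finite subset $F\subset A$ such that, for each $g\in D$, at least half of the elements $a\in F$ satisfy $ag\in F$. Let $\cP$ be a random partition of $F$ as in the definition of $N=\Phi_A(r,c)$. Let $a$ be uniformly distributed in $F$ and independent of $\cP$, and denote by $\cP(a)$ the piece containing $a$. Consider the random variables
\[
Y_i=ax_i,\qquad Z_i=(\cP,\cP(a),Y_1,\ldots,Y_{i-1}).
\]
Once $\cP$ and $\cP(a)$ are known, there are at most $N$ possibilities for $a$. So the chain rule gives
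\[
\sum_{i=1}^m H(Y_i\mid Z_i)=H\big(Y_1,\ldots,Y_m\mid\cP,\cP(a)\big)\leq\log N .
\]
It remains to prove that $K(c)H(Y_i\mid Z_i)\geq\log n_i$ for each $i$. We fix $i$, write $n=n_i$, and may assume $n\geq2$.

We view $Y_i$ and $Z_i$ as functions of the pair $(\cP,a)$. Let $w(\cP,a)$ be the conditional probability $\Pb(Y_i=y\mid Z_i=z)$ evaluated at $y=Y_i(\cP,a)$ and $z=Z_i(\cP,a)$. Thus $0<w\leq1$ and $H(Y_i\mid Z_i)=\Eb[-\log w]$.

For $g\in D_i$, let $E_g$ be the event that $ag$ belongs to $F$ and to $\cP(a)$. Since $d(a,ag)\leq r$, we have $\Pb(E_g)\geq c/2$. The map $\tau_g\colon(\cP,a)\mapsto(\cP,ag)$ is injective and measure-preserving on $E_g$. It does not change $Z_i$, because $g$ fixes $x_1,\ldots,x_{i-1}$, and it replaces $Y_i$ by $agx_i$. Choose $g_1=1,g_2,\ldots,g_n\in D_i$ such that the points $g_jx_i$ are distinct. For each $a$ the points $ag_jx_i$ are distinct as well, and therefore
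\begin{equation}\label{eq-sum}
\sum_{j=1}^n \mathbf 1_{E_{g_j}}\cdot(w\circ\tau_{g_j})\leq1 .
\end{equation}

Suppose first that $n\geq4/c^2$. Taking expectations in \eqref{eq-sum}, we find $j$ such that the event $E=\tau_{g_j}(E_{g_j})$ satisfies $\Eb[\mathbf 1_E\, w]\leq1/n$. Its probability $\theta$ is at least $c/2$, so that $\theta n\geq\sqrt n$. By Jensen's inequality,
\[
H(Y_i\mid Z_i)\geq\theta\,\Eb[-\log w\mid E]\geq\theta\log(\theta n)\geq\frac c4\log n .
\]

Suppose now that $2\leq n<4/c^2$. On $E_{g_2}$, inequality \eqref{eq-sum} shows that one of $w$ and $w\circ\tau_{g_2}$ is at most $1/2$. Hence $2\,\Pb(w\leq1/2)\geq\Pb(E_{g_2})\geq c/2$, and
\[
H(Y_i\mid Z_i)\geq\frac c4\geq\frac c4\cdot\frac{\log n}{\log(4/c^2)} .
\]
Since $\log(4/c^2)\geq1$, the desired inequality holds in both cases.
\end{proof}

\subsection{Proof of Theorem A}

The event $qx=x$ has probability at least $1/2$. We condition on it, and keep the notation $q$. Now $q$ takes its values in $A\cap B(r)$, and
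\begin{equation}\label{eq-sparse}
\Pb(qy\neq y)\leq2\delta\leq 1/2\quad\text{for all } y\in X.
\end{equation}
Let $Q$ be the set of values that $q$ takes with positive probability.

\begin{proof}[Proof of (a)]
After conditioning, no value has probability greater than $2^{1-s}$, so $H(q)\geq s-1$. The action being faithful, there are points $x_1,\ldots,x_m$ such that each element of $Q$ is determined by its effect on them. Then
\[
H(q)=\sum_{i=1}^m H(qx_i\mid qx_1,\ldots,qx_{i-1}).
\]
Let $D=Q^{-1}Q\subset A\cap B(2r)$, and define $D_i$ and $n_i$ by \eqref{eq-ni}. If $q_0,q_1\in Q$ agree on $x_1,\ldots,x_{i-1}$, then $q_0^{-1}q_1\in D_i$, so that $q_1x_i\in q_0D_ix_i$. Thus $qx_i$ can take at most $n_i$ values once $qx_1,\ldots,qx_{i-1}$ are known.

If $n_i=1$, the $i$-th term of the sum vanishes. If $n_i\geq2$, we first reveal whether $qx_i=x_i$, and then reveal $qx_i$ in case it is different from $x_i$. By \eqref{eq-sparse} and the monotonicity of the binary entropy on $[0,1/2]$, the $i$-th term is at most
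\[
-2\delta\log(2\delta)-(1-2\delta)\log(1-2\delta)+2\delta\log n_i\leq\eta(2\delta)\log n_i .
\]
Therefore $s-1\leq\eta(2\delta)\sum_i\log n_i$, and we conclude with Proposition \ref{prop-chain}.
\end{proof}

\begin{proof}[Proof of (b)]
Let $m=\lceil1/(2\delta)\rceil$. We choose points $x_1,\ldots,x_m$ inductively. Suppose that $i\leq m$ and that $x_1,\ldots,x_{i-1}$ have been chosen. Since $2\delta(i-1)<1$, inequality \eqref{eq-sparse} gives an element of $Q$ fixing all of them. This element is non-trivial, so it moves some point, which we take as $x_i$. For $D=Q\cup\{1\}$ we then have $n_i\geq2$ for all $i$. Proposition \ref{prop-chain} yields $m\leq K(c)\log\Phi_A(r,c)$.
\end{proof}

\subsection{Boundary actions}\label{sec-boundary}

A compact $G$-space $X$ is a \emph{boundary} if it is minimal and strongly proximal. Equivalently, the weak-$\ast$ closure of the orbit of any probability measure on $X$ contains all the Dirac masses. We will use the following known facts about the Furstenberg boundary $\partial_FG$, which is the universal boundary of $G$.
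\begin{itemize}
\item The stabilizer of each point of $\partial_FG$ is amenable, and the kernel of the action is the amenable radical of $G$ (see \cite{Fur} and \cite[Section 2]{BKKO}).
\item If $G$ is not $C^\ast$-simple, then some non-trivial element of $G$ fixes pointwise a non-empty open subset of $\partial_FG$ \cite{KK}.
\end{itemize}
We say that an element $p\in G$ is \emph{local} if it fixes pointwise a non-empty open subset of $\partial_F G$. The next two lemmas are standard, and we include their short proofs.

\begin{lem}\label{lem-finite-index}
If $N$ is a normal subgroup of finite index in $G$, then every $G$-boundary $X$ is an $N$-boundary.
\end{lem}

\begin{proof}
Let $\nu$ be a probability measure on $X$, and let $(g_i)$ be a net with $g_i\nu\to\delta_x$. Passing to a subnet, we may write $g_i=hn_i$ with $n_i\in N$ and $h$ fixed. Then $n_i\nu\to\delta_{h^{-1}x}$, so the action of $N$ is strongly proximal. In particular $X$ has a unique minimal non-empty closed $N$-invariant subset. This subset is $G$-invariant because $N$ is normal, and so it is equal to $X$.
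\end{proof}

\begin{lem}\label{lem-powers}
Let $p\in G$ be local, let $N$ be a normal subgroup of finite index in $G$, and let $\varepsilon>0$. There is a random element $t$ of $N$, with finitely many values, such that
\[
\Pb(tpt^{-1}y\neq y)\leq\varepsilon\quad\text{for all } y\in\partial_FG .
\]
\end{lem}

\begin{proof}
Put $X=\partial_FG$, and let $U$ be a non-empty open set fixed pointwise by $p$. Choose $x_0\in U$ and a continuous function $f\colon X\to[0,1]$ that vanishes at $x_0$ and equals $1$ outside $U$. Write $(tf)(y)=f(t^{-1}y)$. Since $\Pb(tpt^{-1}y\neq y)\leq\Eb[(tf)(y)]$, it is enough to show that the convex hull of $Nf$ meets the open convex set
\[
W=\{\varphi\in C(X,\mathbf R):\max\varphi<\varepsilon\}.
\]
If it does not, the Hahn--Banach theorem gives a non-zero functional $\nu$ with $\sup_W\nu\leq\nu(tf)$ for all $t\in N$. As $W$ is stable under subtracting non-negative functions, $\nu$ is positive, and we normalize it to be a probability measure. Then $\nu(tf)\geq\varepsilon$ for all $t\in N$. This is impossible, because $\delta_{x_0}$ lies in the closure of $N\nu$ by Lemma \ref{lem-finite-index}.
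\end{proof}

\section{Non-amenable conjugacy classes}\label{sec-classes}

\subsection{Proof of Theorem B}

Since the amenable radical is trivial, $G$ acts faithfully on $X=\partial_FG$. Fix a point $x\in X$, and let $A$ be its stabilizer, which is amenable. Since $G$ is not $C^\ast$-simple, it has a non-trivial local element $p$. Let $\mathcal C$ be the conjugacy class of $p$.

Let $\mu$ be the uniform measure on $S$. The action of $G$ on $\mathcal C$ has no invariant mean, and $S$ is symmetric and contains $1$. By Kesten's criterion, the averaging operator defined by $\mu$ on $\ell^2(\mathcal C)$ has norm $\rho<1$. Consequently, if $g$ has law $\mu^{\ast n}$, then
\begin{equation}\label{eq-gap}
\Pb(gug^{-1}=v)\leq\rho^n\quad\text{for all } u,v\in\mathcal C .
\end{equation}

Let $0<\varepsilon\leq1/4$, and let $t$ be given by Lemma \ref{lem-powers} with $N=G$. Let $\ell$ be an upper bound for $|tpt^{-1}|$. Take $g$ of law $\mu^{\ast n}$ and independent of $t$, and put
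\[
q=g\,tpt^{-1}g^{-1}\in B(2n+\ell).
\]
Conditioning on $g$, we see that $\Pb(qy\neq y)\leq\varepsilon$ for all $y\in X$. Conditioning on $t$ and using \eqref{eq-gap}, we see that $q$ takes no value with probability greater than $\rho^n$. Part (a) of Theorem \ref{thm-general} gives
\[
K(c)\log\Phi_A(4n+2\ell,c)\geq\frac{n\log(1/\rho)-1}{\eta(2\varepsilon)}
\]
for every $n$. As $\Phi_A$ is non-decreasing in $r$, it follows that
\[
\liminf_{r\to\infty}\frac{\log\Phi_A(r,c)}{r}\geq\frac{\log(1/\rho)}{4K(c)\,\eta(2\varepsilon)} .
\]
Neither $A$ nor $\rho$ depends on $\varepsilon$, and the theorem follows by letting $\varepsilon$ tend to $0$. \qed

\begin{rmq}
The assumption on conjugacy classes is only used in \eqref{eq-gap}. Triviality of the amenable radical already implies that $\mathcal C$ has exponential growth. What we need, however, is one random element $g$ that spreads all the conjugates $tpt^{-1}$ at once, at a rate that does not deteriorate as $\varepsilon\to0$.
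\end{rmq}

\subsection{Assouad--Nagata dimension}

\begin{lem}\label{lem-dimension}
Let $Y$ be a connected graph of bounded degree, of asymptotic dimension at most $n$ with control function $D$, where $n\geq1$. Let $f\colon G\to Y$ be a regular map to its vertex set, with Lipschitz constant $L\geq1$. Then
\[
\log\Phi_G\Big(r,\frac1{n+1}\Big)=O\big(D(2Lr)+r\big).
\]
\end{lem}

\begin{proof}
Let $r\geq1$, and let $\mathcal U_0,\ldots,\mathcal U_n$ be families covering $Y$ as in the definition, at scale $2Lr$. For each $j$, the closed $Lr$-neighbourhoods of the members of $\mathcal U_j$ are pairwise disjoint. Their preimages under $f$, completed by singletons, form a partition $\cP_j$ of $G$. The neighbourhoods have diameter at most $D(2Lr)+2Lr$. Since the degree of $Y$ and the fibres of $f$ are bounded, the logarithm of the cardinality of any piece is $O(D(2Lr)+r)$.

Suppose that $d(g,h)\leq r$. The vertex $f(g)$ belongs to a member of some $\mathcal U_j$, and then $g$ and $h$ lie in the same piece of $\cP_j$. So the required random partition is obtained by choosing $j$ uniformly and restricting $\cP_j$ to the given finite set.
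\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-AN}]
A $C^\ast$-simple group has trivial amenable radical. Conversely, assume that the amenable radical is trivial. By Lemma \ref{lem-dimension} there is $c$ such that $\log\Phi_A(r,c)\leq\log\Phi_G(r,c)=O(r)$ for every subgroup $A\leq G$. Theorem \ref{thm-superexp} then shows that $G$ is $C^\ast$-simple.
\end{proof}

\subsection{Groups with prescribed local action}

Let $\Omega$ be a finite set with at least three elements. Let $T$ be the regular tree of degree $|\Omega|$, with its edges coloured so that each colour of $\Omega$ appears exactly once at each vertex. An automorphism $g$ of $T$ induces a permutation $\sigma(g,v)$ of $\Omega$ at every vertex $v$.

Let $F\lneq F'$ be permutation groups on $\Omega$ with the same orbits, such that $F$ acts freely. The group $G(F,F')$ consists of the automorphisms $g$ such that $\sigma(g,v)$ belongs to $F'$ for all $v$, and to $F$ for all but finitely many $v$. It is finitely generated, has asymptotic dimension one, has trivial amenable radical, and is not $C^\ast$-simple \cite[Theorem C and the following discussion]{LB}. It contains two hyperbolic elements with no common fixed end.

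The following observation shows that these groups satisfy the assumption on conjugacy classes in Theorem \ref{thm-AN}. Similar statements for other groups acting on trees can be found in \cite{Iva}.

\begin{prop}\label{prop-GFF}
The group $G(F,F')$ is not inner amenable.
\end{prop}

\begin{proof}
We attach to every $g\neq1$ a non-empty finite subset $\Sigma(g)$ of the compact space $T\cup\partial T$. If $g$ is hyperbolic, $\Sigma(g)$ consists of the two ends of its axis. If $g$ inverts an edge, $\Sigma(g)$ consists of the two vertices of that edge. Otherwise $g$ fixes a vertex, and $\Sigma(g)$ is the set of fixed vertices with a neighbour that is not fixed.

In the last case $\Sigma(g)$ is non-empty because $g\neq1$. It is clearly finite if $g$ fixes a single vertex. If $g$ fixes more than one, then each $v\in\Sigma(g)$ also has a fixed neighbour. The permutation $\sigma(g,v)$ is then non-trivial and has a fixed point, so it is not in $F$. This happens for only finitely many $v$.

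The map $g\mapsto\Sigma(g)$ is equivariant for conjugation. Averaging the uniform measures on the sets $\Sigma(g)$ against a conjugation-invariant mean would produce an invariant probability measure on $T\cup\partial T$. Such a measure is supported on the two fixed ends of any hyperbolic element, so it cannot exist.
\end{proof}

\section{Finite quotients}\label{sec-quotients}

In this section $G$ has trivial amenable radical and is not $C^\ast$-simple. As before it acts faithfully on $X=\partial_FG$, and $A$ is the stabilizer of a point $x\in X$. We denote by $M$ the subgroup generated by the local elements. It is a non-trivial normal subgroup of $G$.

We write $[a,b]=a^{-1}b^{-1}ab$, and $[a_1,\ldots,a_n]=[[a_1,\ldots,a_{n-1}],a_n]$. The terms of the lower central series of a group are denoted by $\gamma_n$.

\subsection{Supports of commutators}

\begin{lem}\label{lem-commutator}
Let $a,b$ be independent random elements of $G$ such that $\Pb(ay\neq y)\leq\alpha$ and $\Pb(by\neq y)\leq\beta$ for all $y\in X$. Then $\Pb([a,b]y\neq y)\leq3\alpha\beta$ for all $y\in X$.
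\end{lem}

\begin{proof}
If $aby\neq bay$, then one of the following holds: both $a$ and $b$ move $y$; the element $b$ moves $y$ and $a$ moves $by$; the element $a$ moves $y$ and $b$ moves $ay$. By conditioning on $a$ or on $b$, we see that each of these events has probability at most $\alpha\beta$.
\end{proof}

Finite quotients will guarantee that our commutators do not vanish. The next lemma is a form of the profinite density of boundary stabilizers, which is studied in \cite{FLB}.

\begin{lem}\label{lem-lift}
Let $N$ be a normal subgroup of finite index in $G$. For every $m\in M$, the coset $mN$ contains a local element.
\end{lem}

\begin{proof}
Write $m=p_1\cdots p_k$, where $p_i$ fixes pointwise a non-empty open set $U_i$. The action of $N$ on $X$ is minimal by Lemma \ref{lem-finite-index}, so there are $t_i\in N$ with $x\in t_iU_i$. The product of the elements $t_ip_it_i^{-1}$ lies in $mN$ and fixes pointwise a neighbourhood of $x$.
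\end{proof}

\subsection{Proof of Theorem D}

\begin{proof}[Proof of (a)]
We first show that there are a normal subgroup $N$ of finite index in $G$ and a finite set $P$ of local elements with the following property: for every $n$ there exist $p_1,\ldots,p_n\in P$ such that
\begin{equation}\label{eq-survive}
[t_1p_1t_1^{-1},\ldots,t_np_nt_n^{-1}]\neq1\quad\text{for all } t_1,\ldots,t_n\in N .
\end{equation}

Suppose that the image of $M$ in some finite quotient $G/N$ is not nilpotent. By Lemma \ref{lem-lift} there is a finite set $P$ of local elements that maps onto this image. For each $n$, some commutator $[p_1,\ldots,p_n]$ with $p_i\in P$ is non-trivial modulo $N$, and \eqref{eq-survive} follows. This settles the first case of the statement.

Suppose next that $G$ is residually finite and just-infinite. Then $M$ has finite index, so it is generated by a finite set $P$ of local elements. It is not nilpotent, since the amenable radical of $G$ is trivial. If $\gamma_n(M)=\gamma_{n+1}(M)$ for some $n$, choose a finite quotient of $G$ in which $\gamma_n(M)$ has non-trivial image. The image of $M$ in this quotient is not nilpotent, and we are in the previous situation.

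Otherwise, all the groups $\gamma_n(M)/\gamma_{n+1}(M)$ are non-trivial. Each is generated by the classes of the commutators $[p_1,\ldots,p_n]$ with $p_i\in P$, and such a class only depends on the $p_i$ modulo $[M,M]$. So \eqref{eq-survive} holds with $N=M$.

Now let $0<\varepsilon\leq1/6$. Apply Lemma \ref{lem-powers} to $N$ and to each $p\in P$, and let $\ell$ be a common bound for the lengths of the resulting random conjugates. Given $n$, take $p_1,\ldots,p_n$ as in \eqref{eq-survive}. Let $b_1,\ldots,b_n$ be independent, with $b_i$ distributed as the random conjugate of $p_i$, and put $q=[b_1,\ldots,b_n]$. Then $q\neq1$ and $|q|\leq2^{n+1}\ell$. By Lemma \ref{lem-commutator} and induction,
\[
\Pb(qy\neq y)\leq\tfrac13(3\varepsilon)^n\quad\text{for all } y\in X .
\]
Part (b) of Theorem \ref{thm-general} gives $K(c)\log\Phi_A(2^{n+1}\ell,c)\geq(3\varepsilon)^{-n}$. For large $r$, choose $n$ such that $2^{n+1}\ell\leq r<2^{n+2}\ell$. We obtain
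\[
K(c)\log\Phi_A(r,c)\geq\Big(\frac r{4\ell}\Big)^{\log(1/(3\varepsilon))} .
\]
The exponent tends to infinity as $\varepsilon\to0$, which proves (a).
\end{proof}

\begin{proof}[Proof of (b)]
Let $G/N$ be a finite quotient in which the image of $M$ is not solvable, and let $P$ be a finite set of local elements that maps onto this image. Apply Lemma \ref{lem-powers} with $\varepsilon=1/6$ to $N$ and to each $p\in P$, and define $\ell$ as above.

Let $w_0$ be the word consisting of a single variable, and let $w_{n+1}$ be the commutator of two copies of $w_n$ in disjoint sets of variables. Thus $w_n$ has $2^n$ variables and length $4^n$, and its values in a group generate the $n$-th derived subgroup. So for each $n$ we can assign elements of $P$ to the variables in such a way that the value of $w_n$ is non-trivial modulo $N$.

Replace these elements by independent random conjugates as above, and let $q$ be the resulting value of $w_n$. The conjugating elements belong to $N$, so $q\neq1$. Moreover $|q|\leq4^n\ell$. By Lemma \ref{lem-commutator} and induction, $q$ moves any given point with probability at most $\frac13\,2^{-2^n}$. Part (b) of Theorem \ref{thm-general} gives
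\[
K(c)\log\Phi_A(4^n\ell,c)\geq2^{2^n}.
\]
Choosing $n$ with $4^n\ell\leq r<4^{n+1}\ell$, we get $K(c)\log\Phi_A(r,c)\geq2^{\sqrt{r/(4\ell)}}$ for all large $r$. This proves (b) for any $0<\alpha<1/\sqrt{4\ell}$.
\end{proof}

\end{document}
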